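# Commensurability and the Transfer Matrix Spectrum of the Josephson Junction Ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The devil's staircase of the classical Josephson junction ladder has been mapped numerically through the phase $2\pi\Xi$ of the second eigenvalue of its transfer matrix. We prove that, for every transverse coupling, $\Xi$ converges to the ground state vortex density as $T\to0$. The convergence is uniform in the flux, with error at most of order $1/\ln(1/T)$. For all but countably many couplings, the limiting staircase has a step of positive width at every rational, so it has no over-complete regime. We also prove that the correlation length diverges as $T\to0$ in every incommensurate state, pinned or not.

## I. Introduction

A ladder of Josephson junctions in a magnetic field is the smallest array in which the vortex spacing favored by the field competes with the lattice. Denniston and Tang [1] mapped its phases by diagonalizing a transfer matrix numerically. Here we find the low temperature limit of their staircase analytically.

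We neglect charging effects and set $k_B$ and the coupling along the legs to one. The Hamiltonian is [1]

$$
{\cal H}=-\sum_j\left[2\cos\eta_j\cos(u_j/2)+J_t\cos\alpha_j\right],\qquad u_j=\alpha_j-\alpha_{j-1}-2\pi(f-n_j).
$$

Here $\alpha_j$ is the phase difference across rung $j$, $\eta_j$ is the mean phase difference along the two legs, and $n_j$ is the vortex number. The flux per plaquette is $f$, and $J_t>0$ is the transverse coupling.

Put $K=1/T$, $a=2\pi f$ and $V(x)=-J_t\cos x$. Integrating out the $\eta_j$ gives a transfer matrix on the circle. Up to a constant factor and a similarity transformation, it is

$$
P(x,y)=G(y-x-a)\,e^{-KV(y)},\qquad G(u)=I_0\big(2K\cos(u/2)\big).
$$

We list its eigenvalues $\lambda_0,\lambda_1,\dots$ by decreasing modulus, with algebraic multiplicity. The correlation length is $\xi=1/\ln|\lambda_0/\lambda_1|$, and the periodicity is $\Xi={\rm Arg}(\lambda_1)/2\pi$.

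In Ref. [1], $\Xi(f)$ was computed at small $T$ and identified with the periodicity of the ground state. It formed a devil's staircase. For $J_t$ above about $0.5$ the staircase was described as over-complete, meaning that steps of high order disappear. Pinned incommensurate states were assigned a finite correlation length at $T=0$.

Earlier analytic work concerns the ground states. Kardar [2] approximated the ladder by a discrete sine-Gordon chain. Mazo, Falo and Floría [3], using arguments of Griffiths and coworkers [4], observed that only the convex part of the coupling matters, so that Aubry–Mather theory [5,6] applies. They stated that every rational has a step. The general theory does not guarantee this, since a step can close when the periodic ground states form a continuum. Such continua are absent for generic chains [6]. In an analytic one-parameter family they occur either throughout or on a discrete set [7]. Completeness of the staircase for uniformly hyperbolic chains was recently proved by Shi and Xue [8].

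None of these results controls $\lambda_1$. The operator $P$ is not normal, and many of its eigenvalues can approach $\lambda_0$ in modulus, each with a different phase. The closest spectral results that we know concern Markov processes on a circle. Mayberry [9] found the limiting pseudo-eigenvalues of a noisy circle map with attracting periodic orbits. That analysis does not order eigenvalues of equal limiting modulus, and it does not cover irrational rotation numbers. Kolchinsky, Ohga and Ito [10] showed, for hopping and diffusion on a ring, that the winding number of an eigenfunction is fixed by the rank of its eigenvalue.

Let $\omega(f)$ be the ground state vortex density, which is shown below to be well defined and continuous. In this paper we prove three results.

**(A)** *For every $J_t$ there are $T_0>0$ and $C$ such that the following holds for all $T<T_0$ and all $f$. The eigenvalues satisfy $\lambda_0>|\lambda_1|\ge|\lambda_2|>|\lambda_3|$. With a suitable labeling of a conjugate pair and branch of the argument, $\lambda_{1,2}=|\lambda_{1,2}|e^{\pm2\pi i\Xi}$ and*

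$$
|\Xi-\omega(f)|\le \frac{C}{\ln(1/T)} .
$$

**(B)** *There is a countable, possibly empty, set ${\cal E}\subset(0,1)$ such that for $J_t\notin{\cal E}$ the following holds. Whenever $\omega(f_1)<p/q<\omega(f_2)$, we have $\omega=p/q$ on an interval of positive length between $f_1$ and $f_2$. For every $J_t$, including those in ${\cal E}$, asymptotically at least half of the rationals in $(0,1/2)$, counted by denominator, have a step.*

**(C)** *Let $T\to0$ at any fixed $J_t$, with $f$ fixed or varying so that $\omega(f)$ tends to an irrational $\omega_0$. Then $\lambda_1/\lambda_0\to e^{2\pi i\omega_0}$. In particular $\xi\to\infty$.*

Section II treats the ground states. In Sec. III we show that the leading eigenfunctions of $P$ trace a convex curve. Sections IV, V and VI prove (A), (B) and (C).

Throughout, $K$ is large. The positive constants $c$ and $C$ may change from line to line. Unless stated otherwise, they depend only on an upper bound for $J_t$.

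## II. Ground States

Define real variables $x_j\equiv\alpha_j \pmod{2\pi}$ by $x_j-x_{j-1}=u_j+a$. Minimizing over the $\eta_j$ leaves the energy $\sum_j h(x_{j-1},x_j)$, where

$$
h(x,y)=W(y-x-a)+V(y),\qquad W(u)=-2|\cos(u/2)| .
$$

We choose the $n_j$ so that $|u_j|\le\pi$. The vortex density is then $\lim x_j/2\pi j$.

A ground state is a configuration whose energy cannot be lowered by changing finitely many phases. Ground states exist by compactness. Since $h$ is bounded, each has the least possible mean energy per plaquette, which we call $E$.

The coupling $W$ has a kink at $u=\pi$, and we first show that the kink is avoided. The energy of a site $y$ between fixed neighbors $x$ and $z$ is

$$
F(y)=W(y-x-a)+V(y)+W(z-y-a).
$$

We have $|F'|\le2+J_t$, and $F''\le M=1+J_t$ between kinks. At a kink the slope drops by at least 2, so $F$ descends with slope at least 1 on one side. Moving a distance $1/M$ to that side lowers $F$ by at least $1/(2M)$. With $b=\pi-1/[4M(2+J_t)]$, it follows that

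$$
F(y)\ge\min F+\frac1{4M}\quad\text{unless both bonds have }|u|<b \pmod{2\pi}. \tag{1}
$$

Ground states therefore have $|u_j|<b$, and they obey current conservation,

$$
J_t\sin x_j=\sin(u_{j+1}/2)-\sin(u_j/2). \tag{2}
$$

Following Refs. [3,4], we compare with a convex chain. Let $\tilde W$ be the $C^2$ function that equals $W$ on $[-b,b]$ and is quadratic on each side of that interval. Then $c\le\tilde W''\le1/2$, and $\tilde W>W$ for $|u|>b$. Define $\tilde h$ by replacing $W$ with $\tilde W$ in $h$. A real sequence is called minimal if no finite change lowers $\sum\tilde h$. We use the following standard facts [5,6].

(i) Every minimal sequence has a rotation number $\nu$, with $|x_{j+m}-x_j-2\pi m\nu|\le2\pi$, and every real $\nu$ occurs. Its mean energy $\beta(\nu)$ is a convex function of $\nu$. No sequence with $x_j/2\pi j\to\nu$ has a lower mean energy.

(ii) For coprime $p,q$, the minimal sequences with $x_{j+q}=x_j+2\pi p$ are the minimizers of the energy per period. These *periodic minimizers* are strictly ordered. Any other minimal sequence with $\nu=p/q$ lies strictly between two neighboring ones. It goes from the lower at $j=-\infty$ to the upper at $j=+\infty$ with $x_{j+q}>x_j+2\pi p$, or the other way with the opposite inequality.

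(iii) If periodic minimizers pass through every $x_0$, then $\beta$ is differentiable at $p/q$, and
$$\beta'(p/q)=\int_0^{2\pi}\tilde W'(x_1-x_0-a)\,dx_0 .$$

Since $\tilde h\ge h$, we have $\beta\ge E$. A ground state of the ladder is minimal for $\tilde h$, and its rotation number $\omega$ satisfies $\beta(\omega)=E$. A quantitative form of Aubry's crossing argument gives, for $\nu\neq\omega$,

$$
\beta(\nu)-E\ge e^{-Cn},\qquad n=\lceil 3/|\nu-\omega|\rceil . \tag{3}
$$

To prove this, take minimal sequences $x$ and $y$ with rotation numbers $\nu$ and $\omega$. We treat $\nu>\omega$; the other case is symmetric. By (i), $x_i-y_i$ grows by at least $2\pi$ over any $n$ bonds. Any such stretch therefore contains a $j$ for which $d_i=x_i-y_i-2\pi l$, with some integer $l$, satisfies $d_j\le0<d_{j+1}$.

The equilibrium equations give $|d_{i+1}|\le C(|d_i|+|d_{i-1}|)$. Since $d_{j+1+n}\ge2\pi$, it follows that $\max(|d_j|,|d_{j+1}|)\ge e^{-Cn}$.

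Now exchange the tails of $x$ and $y+2\pi l$ after site $j$. By convexity this does not raise the total energy. It leaves forces of size at least $c|d_{j+1}|$ on site $j$ and $c|d_j|$ on site $j+1$. Relaxing one of these sites gains at least $e^{-Cn}$.

Do this once in every $n+4$ bonds, at places at least four bonds apart. Both resulting sequences have mean energy at least $E$. Hence $\beta(\nu)+E-e^{-Cn}/(n+4)\ge2E$, which gives Eq. (3).

By Eq. (3), all ground states share one density $\omega(f)$. At flux $f$, a ground state for a nearby flux $f'$ has mean energy at most $E+C|f-f'|$. So Eq. (3) also shows that $\omega$ is continuous. The symmetries $\omega(f+1)=\omega(f)+1$ and $\omega(-f)=-\omega(f)$ give $\omega(f)=f$ whenever $2f$ is an integer.

We will also use effective potentials [4]. These are continuous periodic functions $U$ for which

$$
h_U(x,y)=h(x,y)-E+U(y)-U(x)
$$

satisfies $\min_y h_U(x,y)=0$ for every $x$. Their existence is recovered in Sec. III, and they have Lipschitz constant 1 because $W$ does.

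Call a step $x\to y$ *optimal* if $h_U(x,y)=0$ and $|y-x-a|\le\pi$. Every optimal step can be followed by another. Its endpoint then minimizes $F$, so $|y-x-a|<b$. Doubly infinite optimal sequences exist by compactness, and they are ground states. Two optimal steps $x\to y$ and $x'\to y'$ preserve order:

$$
x<x'\quad\Longrightarrow\quad y<y'. \tag{4}
$$

Indeed, if $y>y'$, exchanging the endpoints would make the sum of the two $h_U$ negative, by strict convexity of $\tilde W$. If $y=y'$, continue both steps in the same way. Then Eq. (2) forces $x=x'$.

## III. Transfer Matrix Formulation

The Appendix verifies the following bounds on $G$ and $g=\ln G$, for $1\le j\le4$:

$$
K^{-C}\le G\,e^{KW}\le C,\qquad |g^{(j)}|\le CK^j,\qquad g^{(j)}=-KW^{(j)}+O(1)\ \text{ on }[-b,b]. \tag{5}
$$

We work with two steps at a time, so that Eq. (1) applies to the middle phase. Write $P^2(x,z)=k(x,z)e^{-KV(z)}$, where

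$$
k(x,z)=\int_0^{2\pi} G(y-x-a)\,e^{-KV(y)}\,G(z-y-a)\,dy .
$$

Since $F$ is Lipschitz, Eq. (5) gives $k\ge K^{-C}e^{-K\min F}$. The integrand divided by $k$ is a probability density $\mu_{xz}(y)$. By Eq. (1),

$$
\mu_{xz}\le K^C,\qquad \mu_{xz}\{\text{a bond has }b\le|u|\le\pi\}\le e^{-cK}. \tag{6}
$$

Our aim is to show that

$$
\det\big[k(x_l,z_m)\big]_{l,m=1}^3>0 \tag{7}
$$

for any two triples of distinct points, each listed counterclockwise. This property is strict cyclic total positivity of order three [11].

We begin with coincident points, where the relevant quantity is $\Omega(x,z)=\det[\partial_x^i\partial_z^jk]_{i,j=0}^2$. Let $A(u_1,u_2,u_3)=\det[G^{(i)}(u_l)/G(u_l)]$, with $i=0,1,2$. Since $G$ is even, the Cauchy–Binet formula gives

$$
\frac{\Omega}{k^3}=\frac16\Big\langle A\big(\{x+a-y_l\}\big)\,A\big(\{z-a-y_l\}\big)\Big\rangle .
$$

The average is over three independent points $y_l$ with density $\mu_{xz}$.

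The determinant $A$ is twice the signed area of a triangle inscribed in the curve $(g',\,g'^2+g'')$. On $[-b,b]$ we have $g''\le-cK$, so this curve is a graph over $g'$. The second derivative of the graph is

$$
2+\frac{g''''g''-g'''^2}{g''^3}=2+O(1/K).
$$

For arguments in $[-b,b]$, therefore,

$$
A=[1+O(1/K)]\prod_{l<m}\big[g'(u_m)-g'(u_l)\big].
$$

Its sign depends only on the cyclic order of the arguments.

The triples $\{x+a-y_l\}$ and $\{z-a-y_l\}$ have the same cyclic order. By Eq. (6), the product being averaged is thus nonnegative outside an event of probability $3e^{-cK}$. On that event it is bounded by $K^C$.

Because $\mu_{xz}\le K^C$, the $y_l$ are mutually separated by a fixed negative power of $K$ with probability at least $1/2$. Outside the exceptional event, the product is then at least $K^{-C}$. Hence

$$
\Omega(x,z)\ge K^{-C}k(x,z)^3 . \tag{8}
$$

To pass from Eq. (8) to Eq. (7) we use plane geometry. Suppose three periodic functions $F_0>0$, $F_1$, $F_2$ have a positive Wronskian. Then $(F_1/F_0,F_2/F_0)$ is a regular closed curve of positive curvature. If its tangent turns only once, the curve is strictly convex. In that case $\det[F_i(x_l)]>0$ for counterclockwise triples.

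Apply this to $(k,\partial_zk,\partial_z^2k)$ as functions of $x$. To count the turns, replace $G$ by $G^{1-s}\Theta^s$ and $V$ by $(1-s)V$, where $0\le s\le1$ and

$$
\Theta(u)=\sum_n e^{-K(u+2\pi n)^2/2\pi}.
$$

On $[-\pi,\pi]$ this replaces $W$ by $(1-s)W+su^2/2\pi$. The new coupling has slopes $\pm1$ at $\pm\pi$. Its second derivative is at most $1/2$, and is bounded below by a positive constant on $[-b,b]$. Thus Eqs. (1), (5) and (8) hold uniformly in $s$, and the number of turns does not depend on $s$.

At $s=1$, $k$ is a periodized Gaussian, that is, a theta function of $z-x-2a$. The tangent is vertical exactly where $\partial_x\partial_z\ln k=0$. This derivative is an elliptic function with one double pole per cell, so it has at most two zeros per period. The tangent therefore turns once. The same argument applies with $x$ and $z$ interchanged.

It follows that, for $x_1<x_2<x_3<x_1+2\pi$, the three functions $z\mapsto k(x_l,z)$ have a positive Wronskian. Replace them by their successive divided differences in $x$, and shrink the triple to a point. The Wronskian stays positive, and the limit is $(k,\partial_xk,\partial_x^2k/2)$, whose tangent turns once. The original curve is therefore convex as well, which proves Eq. (7).

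We now use the classical argument of Kellogg and of Gantmacher and Krein [12]. Consider the kernel $\det[P^2(x_l,z_m)]$ on triples. By Schur's theorem, its nonzero eigenvalues are the products $(\lambda_i\lambda_j\lambda_l)^2$ with $i<j<l$, counted with multiplicity. The kernel is positive. By Jentzsch's theorem, its leading eigenvalue is therefore positive, simple and strictly dominant, with a positive eigenfunction. Jentzsch's theorem also applies to $P$ itself, so

$$
\lambda_0>|\lambda_1|\ge|\lambda_2|>|\lambda_3| .
$$

The product $\lambda_1\lambda_2$ is then real, nonzero and continuous in $f$. At $f=0$, $P$ is similar to a positive definite operator, because $G(u)=\sum_nI_n(K)^2e^{inu}$. Hence $\lambda_1\lambda_2>0$ for all $f$.

Let $\psi_0>0$ be the leading right eigenfunction. Let $\psi_1,\psi_2$ be a real basis of the invariant subspace belonging to $\lambda_1,\lambda_2$. With a suitable orientation, $\Delta=\det[\psi_i(x_l)]$ is the positive eigenfunction on triples. Consequently

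$$
\Phi(x)=\big(\psi_1(x)/\psi_0(x),\ \psi_2(x)/\psi_0(x)\big)
$$

is a strictly convex closed curve, traversed once counterclockwise.

We also need a lower bound on $\lambda_1\lambda_2$. Let $m(x)>0$ be the minimum of $\Delta$ over the triples with $x_l-x\in[(2l-1)\epsilon,2l\epsilon]$, $l=1,2,3$. Take two such triples, near $x$ and near $z$. Dividing the determinant (7) by their two Vandermonde products gives $\Omega(x,z)/4+O(\epsilon K^Ck^3)$. By Eq. (8), this is at least $\Omega/8$ when $\epsilon$ is a suitable fixed negative power of $K$.

Keeping only these triples in the eigenvalue equation gives, for any $x,y,z$,

$$
(\lambda_0\lambda_1\lambda_2)^2\,m(x)\ge K^{-C}e^{-3K[h(x,y)+h(y,z)]}\,m(z).
$$

Iteration along a ground state yields $\lambda_0\lambda_1\lambda_2\ge K^{-C}e^{-3KE}$. On the other hand, $P\le Ce^{-Kh}$ gives $\lambda_0\le Ce^{-KE}$. Therefore

$$
\lambda_1\lambda_2\ge K^{-C}\lambda_0^2,\qquad K^{-C}\le\lambda_0e^{KE}\le C. \tag{9}
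$$

Finally, in equilibrium the rung phases form a Markov chain with transition density

$$
Q(x,y)=\frac{P(x,y)\psi_0(y)}{\lambda_0\psi_0(x)} .
$$

It acts on the convex curve by $Q\Phi=L\Phi$, where $L$ is a real $2\times2$ matrix with eigenvalues $\lambda_{1,2}/\lambda_0$.

Inserting the eigenvalue equation for $\psi_0(y)$ shows that $Q(x,\cdot)$ is an average of the $\mu_{xz}$ over $z$. So $Q\le K^C$, and $Q$ gives probability at most $e^{-cK}$ to $b\le|u|\le\pi$.

The functions $U_K=-T\ln\psi_0$ are uniformly Lipschitz by Eq. (5). By Eqs. (5) and (9),

$$
-\ln Q(x,y)=K\,h_{U_K}(x,y)+O(\ln K). \tag{10}
$$

Normalize $U_K(0)=0$ and let $K\to\infty$ with $f$ converging. A subsequence of the $U_K$ converges uniformly. Since $Q$ integrates to one, Eq. (10) shows that the limit is an effective potential.

## IV. Periodicity and Vortex Density

The angle $2\pi\Xi$ is the mean angle through which $L$ turns a vector. By following chords of $\Phi$ as they turn, we construct a configuration with vortex density $\Xi$ and nearly minimal energy. This will prove

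$$
\beta(\Xi)-E\le C\,T\ln(1/T). \tag{11}
$$

By John's ellipse theorem [13], we can choose $\psi_1,\psi_2$ so that the curve lies between concentric circles of radii 1 and 2. The matrix $L$ maps the curve into its convex hull, so $\|L\|\le2$. Equation (9) then gives $\|L^{-1}\|\le K^C$.

By a *pair* we mean real numbers $x<x'<x+2\pi$. Its chord is $v(x,x')=\Phi(x')-\Phi(x)$. Let $\theta(x,x')$ be the polar angle of the chord, chosen continuously with $\theta(0,\pi)\in[0,2\pi)$. By convexity, $\theta$ increases strictly in both arguments, and $\theta(x',x+2\pi)=\theta(x,x')+\pi$. In particular,

$$
|\theta(x,x')-x|\le C. \tag{12}
$$

We first describe how one step of the chain moves a pair. For real $x$ and $y$, let $\bar Q(x,y)$ be $Q(x,y)$ restricted to the window $|y-x-a|<b$ and renormalized. Since $g$ is concave on $[-b,b]$,

$$
\bar Q(x,y)\,\bar Q(x',y')\ge\bar Q(x,y')\,\bar Q(x',y)\qquad(x\le x',\ y\le y'). \tag{13}
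$$

For a given pair, define

$$
\begin{aligned}
\sigma(y)&=\big[\bar Q(x,y)-\bar Q(x',y)-\bar Q(x'-2\pi,y)\big]_+ ,\\
\sigma'(y')&=\big[\bar Q(x',y')-\bar Q(x,y')-\bar Q(x+2\pi,y')\big]_+ .
\end{aligned}
$$

The windows are shorter than $2\pi$. Projected to the circle, $\sigma'$ and $\sigma$ are therefore the positive and negative parts of the difference between the transition densities from $x'$ and from $x$. They have the same mass $m$. It is positive because the two windows are different arcs.

Call $(y,y')$ a *successor* of $(x,x')$ if $\sigma(y)\sigma'(y')>0$. For a successor, $\bar Q(x,y)\bar Q(x',y')>\bar Q(x',y)\bar Q(x,y')$. By Eq. (13), this rules out $y'\le y$. The same reasoning for the pair $(x',x+2\pi)$ gives $y'<y+2\pi$. So every successor is a pair.

The angles of two successors differ by less than $\pi$. To see this, let $y_-\le y_+$ be their first entries and $y'_-\le y'_+$ their second entries. All four combinations are successors, so $y_+<y'_-$ and $y'_+<y_-+2\pi$. Hence

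$$
\theta(y_+,y'_+)<\theta(y'_-,y_-+2\pi)=\theta(y_-,y'_-)+\pi ,
$$

and both angles lie between $\theta(y_-,y'_-)$ and $\theta(y_+,y'_+)$.

Now consider the averaged chord

$$
\bar v=\frac1m\iint\sigma(y)\sigma'(y')\,v(y,y')\,dy\,dy'=\int(\sigma'-\sigma)\,\Phi\,dy=Lv(x,x')+O(e^{-c_0K}), \tag{14}
$$

where $c_0>0$ is the constant in Eq. (6). This vector is nonzero. It has a polar angle $\bar\theta(x,x')$ in the convex hull of the successor angles, and hence at distance less than $\pi$ from each of them.

The function $\bar\theta$ is continuous. Indeed, $\bar v$ is continuous. A successor that avoids the window edges remains a successor of nearby pairs, and this fixes the branch of the angle.

Put $\delta=e^{-c_0K/2}$. For pairs with $|v|\ge\delta$, the error in Eq. (14) is negligible compared with $|Lv|$.

These pairs form a connected set. Starting from one of them, put ${\bf e}=v/|v|$. Slide $x$ down to the minimum of ${\bf e}\cdot\Phi$ and $x'$ up to its maximum. This only increases ${\bf e}\cdot v$, and it ends at an *extremal pair* for ${\bf e}$, which has ${\bf e}\cdot v\ge2$. As ${\bf e}$ rotates, the extremal pairs trace a single curve that contains all their translates by $2\pi$.

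Since $\det L>0$, the action of $L$ on directions lifts to an increasing map $\Lambda$ of the real line, with $\Lambda(\theta+\pi)=\Lambda(\theta)+\pi$. By connectedness, a single choice of this lift satisfies

$$
|\bar\theta-\Lambda(\theta)|<\pi/2\qquad\text{for all pairs with }|v|\ge\delta. \tag{15}
$$

We fix the branch of $\Xi$ by $2\pi\Xi=\lim_n\Lambda^n(\theta)/n$. If $\lambda_{1,2}$ are not real, $L$ is conjugate to a multiple of a rotation. If they are real, they have the same sign, and $L$ preserves or reverses some direction. In both cases $\lambda_{1,2}=|\lambda_{1,2}|e^{\pm2\pi i\Xi}$ with a suitable labeling.

We can now build the configuration. Let $H_0$ be an open interval of length $\pi$, and put $H_n=\Lambda^n(H_0)$. Let ${\bf e}_n$ be the unit vector whose angle is the center of $H_n$. The matrix $L$ maps the half-plane ${\bf e}_n\cdot v>0$ onto the half-plane ${\bf e}_{n+1}\cdot v>0$. On the former we therefore have ${\bf e}_{n+1}\cdot Lv\ge K^{-C}{\bf e}_n\cdot v$.

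Starting from an extremal pair for ${\bf e}_0$, we construct pairs with

$$
\theta(x_n,x'_n)\in H_n,\qquad r_n={\bf e}_n\cdot v(x_n,x'_n)\ge\delta .
$$

Suppose the $n$th pair is given. Equation (14) gives ${\bf e}_{n+1}\cdot\bar v\ge K^{-C}r_n>0$. Together with Eq. (15), this places $\bar\theta$ in $H_{n+1}$ itself, rather than in a translate by $2\pi$.

We have $\sigma\le2Q(x_n,\cdot)$, and $\sigma'/m$ is a probability density. So some successor $(y,y')$ satisfies

$$
Q(x_n,y)\,r\ge K^{-C}r_n,\qquad r={\bf e}_{n+1}\cdot v(y,y'). \tag{16}
$$

Its angle is less than $\pi$ from $\bar\theta$, and $r>0$. So this angle also lies in $H_{n+1}$.

If $r\ge\delta$, we take this successor as the next pair. Otherwise we *restart*, taking the extremal pair for ${\bf e}_{n+1}$ whose angle lies in $H_{n+1}$.

Restarts are rare. Since $Q\le K^C$, Eq. (16) gives $r\ge K^{-C}r_n$. A restart restores $r_{n+1}\ge2$. Successive restarts are therefore at least $cK/\ln K$ steps apart.

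On an ordinary step $\tilde h=h$, and Eqs. (10) and (16) give

$$
\tilde h(x_n,x_{n+1})-E+U_K(x_{n+1})-U_K(x_n)\le T\,\big[C\ln K+\ln(r_{n+1}/r_n)\big].
$$

On a restart, $|x_{n+1}-y|\le C$ by Eq. (12), and $r_{n+1}/r_n\ge1/2$. The same inequality then holds with a constant added to the right side.

Sum over $n$. The terms in $U_K$ and $r_n$ telescope, and $\delta\le r_n\le4$. The mean energy is therefore at most $E+CT\ln K$. By Eq. (12), $x_n/n\to2\pi\Xi$. Fact (i) now gives Eq. (11).

If $\Xi\neq\omega$, Eqs. (3) and (11) imply $\lceil3/|\Xi-\omega|\rceil\ge c\ln(1/T)$. This completes the proof of (A).

Equation (11) gives more when adding or removing a vortex costs energy. If the one-sided slopes of $\beta$ at $\omega$ are $-\epsilon_-<0<\epsilon_+$, convexity yields

$$
|\Xi-\omega|\le \frac{C\,T\ln(1/T)}{\min(\epsilon_+,\epsilon_-)} .
$$

## V. Commensurate States

We now prove (B). Suppose that $\omega(f_1)<p/q<\omega(f_2)$, with $p/q$ in lowest terms, and that there is no step at $p/q$ between $f_1$ and $f_2$. The closures of $\{\omega<p/q\}$ and $\{\omega>p/q\}$ then cover that interval. They therefore share a point $f_0$, and $\omega(f_0)=p/q$.

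At $f_0$ the periodic minimizers have mean energy $E$. This forces $\tilde h=h$ on each bond, and each site must minimize $F$. So they satisfy $|u_j|<b$ and Eq. (2).

*A missing step requires infinitely many periodic minimizers.* Suppose there were only finitely many modulo $2\pi$, say $X^1<\dots<X^m<X^{m+1}=X^1+2\pi$. Approach $f_0$ through fluxes with $\omega>p/q$, and pass to a subsequence on which effective potentials converge to some $U^+$.

Fix $z$ strictly between $X^i_0$ and $X^{i+1}_0$. At each of these fluxes, take a doubly infinite optimal sequence $y$. As the integer $l$ increases, $y_{lq}-2\pi lp$ runs from $-\infty$ to $+\infty$. We may therefore translate the sequence so that $y_0\le z\le y_q-2\pi p$.

A limit $Y^+$ of these sequences is optimal for $U^+$. It cannot be periodic, since no periodic minimizer passes through $z$. By (ii), it goes from $X^i$ to $X^{i+1}$. Approaching through fluxes with $\omega<p/q$ similarly gives $U^-$ and, for each $i$, an optimal sequence $Y^-$ from $X^{i+1}$ to $X^i$.

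Put $D=U^+-U^-$. Since $h_{U^-}=0$ along $Y^-$, the sum of $h_{U^+}$ along $Y^-$ is $D(X^i_0)-D(X^{i+1}_0)$. These sums are nonnegative, and their total over $i$ is zero. Hence $Y^-$ is also optimal for $U^+$. But $Y^+$ starts below $Y^-$ and ends above it, contradicting Eq. (4).

*Infinitely many minimizers require an algebraic coincidence.* We examine complex solutions at infinity, as in Bernshtein's theory of polynomial systems [14]. Put $\chi_j=e^{ix_j/2}$ and $\zeta=e^{i\pi f_0}$, so that $\chi_{j+q}=(-1)^p\chi_j$. Equation (2) says that

$$
\chi_j^{\varepsilon}\left[J_t\chi_j^{\varepsilon}+\zeta^{\varepsilon}\chi_{j+1}^{-\varepsilon}+\zeta^{-\varepsilon}\chi_{j-1}^{-\varepsilon}\right] \tag{17}
$$

has the same value for $\varepsilon=1$ and $\varepsilon=-1$. These conditions define an algebraic subset of $({\mathbb C}\setminus\{0\})^q$.

Because the minimizers are ordered, $\prod_{j=1}^q\chi_j$ takes infinitely many values on this set. It is therefore nonconstant on some irreducible curve in the set, and it has a pole on the smooth completion of that curve. In a local parameter $\tau$ at the pole, $\chi_j$ has leading term proportional to $\tau^{-d_j}$. Here $d_{j+q}=d_j$ and $\sum_{j=1}^qd_j>0$.

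Let $d=\max|d_j|$. Choose a maximal block of consecutive sites on which $d_j=\varepsilon_jd$ with alternating signs $\varepsilon_j$, and label it $1,\dots,n$. The alternation cannot close around the whole period, since $\sum d_j>0$. Thus $n\le q$, and $n=1$ if $q\le2$.

For $j$ in the block, expression (17) with $\varepsilon=-\varepsilon_j$ is bounded as $\tau\to0$. So the coefficient of $\tau^{-2d}$ vanishes for $\varepsilon=\varepsilon_j$. Let $s_j\ne0$ be the leading coefficient of $\chi_j^{\varepsilon_j}$, and set $s_0=s_{n+1}=0$. Since the block is maximal,

$$
J_ts_j+\zeta^{\varepsilon_j}s_{j+1}+\zeta^{-\varepsilon_j}s_{j-1}=0,\qquad 1\le j\le n .
$$

The determinant $D_n$ of this system must vanish. It obeys $D_{j+1}=J_tD_j-\zeta^{2\varepsilon_j}D_{j-1}$, with $D_0=1$ and $D_1=J_t$. By induction,

$$
D_{2N-1}=J_tS_{N-1},\qquad D_{2N}=S_N+\zeta^{-2\varepsilon_1}S_{N-1}.
$$

Here $S_N$ is the Chebyshev polynomial of the second kind, evaluated at the real number $J_t^2/2-\cos2\pi f_0$.

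Since $D_1\ne0$, we must have $q\ge3$. Then $2f_0$ is not an integer, so $\zeta^2$ is not real. Consecutive Chebyshev polynomials have no common zero, so $D_{2N}\neq0$. The remaining possibility is $S_{N-1}=0$, that is,

$$
J_t^2=2\cos2\pi f_0+2\cos(\pi l/N),\qquad 1\le l<N\le(q+1)/2. \tag{18}
$$

This already gives the last statement of (B). At fixed $J_t$, each fraction $l/N$ determines at most one $f_0\in(0,1/2)$, and hence at most one missing step. Among denominators $q\le q_{\max}$, the number of missing steps is thus at most $(3/\pi^2+o(1))(q_{\max}/2)^2$. The total number of these rationals in $(0,1/2)$ is $(3/\pi^2+o(1))q_{\max}^2/2$.

*Only countably many couplings are affected.* Here we adapt the continuation argument of Ref. [7]. Fix $p/q$ with $q\ge3$, and use the value of $b$ belonging to $J_t=2$. Let $Z$ be the set of $(J_t,f)$ at which $\omega=p/q$ and there are infinitely many periodic minimizers modulo $2\pi$.

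By Eq. (18), $Z$ lies on countably many connected analytic arcs in the region $0<J_t<2$. Each arc is a graph over an interval of $f$ centered at an integer.

Let $B(x)$ be the least $\tilde h$-energy of a segment with $x_0=x$ and $x_q=x+2\pi p$. Take parameters in $Z$, and let $x$ be the starting point of a periodic minimizer. By (ii), the minimizing segment is unique.

The Hessian of the energy per period is positive semidefinite and irreducible, with nonpositive off-diagonal entries. By the Perron–Frobenius theorem, its proper principal submatrices are positive definite. Since $|u_j|<b$, the implicit function theorem shows that $B$ and the minimizing segment are analytic in $(x,J_t,f)$ nearby.

So $B$ is constant near any accumulation point of its minima. The set of these accumulation points is nonempty, open and closed in the circle, and hence $B\equiv qE$. Conversely, $B\equiv qE$ implies membership of $Z$. Thus $Z$ is closed.

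Suppose points of $Z$ accumulate within one of the arcs. By analyticity, $\partial_xB\equiv0$ on a subarc around the accumulation point. On that subarc, periodic minimizers pass through every $x$. By (iii), $\beta'(p/q)$ exists there and is analytic along the subarc. It vanishes on $Z$, and therefore vanishes identically. So $\omega=p/q$ on the subarc, and the subarc lies in $Z$.

The accumulation points are thus open and closed in the arc, and the whole arc lies in $Z$. This is impossible, because the arc contains an integer $f$, where $\omega$ is an integer. Hence $Z$ is countable.

Let ${\cal E}$ be the set of values of $J_t$ that occur in $Z$ for some $p/q$. At a point of $Z$, a periodic minimizer passes through $x_0=\pi$. The corresponding diagonal entry of the Hessian is positive and at most $1-J_t$. So ${\cal E}\subset(0,1)$, which completes the proof of (B).

## VI. Incommensurate States

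We finally prove (C). From any sequence $K\to\infty$, extract a subsequence on which $f$ converges and $U_K\to U$. It suffices to show that $\xi\to\infty$ along it.

By Eq. (4), the optimal steps for $U$ define a nondecreasing map $y\mapsto x$ from a closed set onto the real line. Extend it by constants across the gaps. The result lifts a continuous monotone circle map with irrational rotation number $-\omega_0$.

By Poincaré's theory, such a map is semiconjugate to a rotation. So there is a continuous nondecreasing $\vartheta$, with $\vartheta(x+2\pi)=\vartheta(x)+2\pi$, such that $\vartheta(y)=\vartheta(x)+2\pi\omega_0$ on every optimal step. By compactness and Eq. (10), for each $\epsilon>0$ and large $K$,

$$
{\rm Prob}\big\{|\vartheta(y)-\vartheta(x)-2\pi\omega_0|\ge\epsilon\big\}\le e^{-c(\epsilon)K}. \tag{19}
$$

This holds for one step of the Markov chain, uniformly in $x$.

By (A), $\lambda=\lambda_1/\lambda_0$ is not real for large $K$. By Eq. (9), $|\lambda|\ge K^{-C}$. Let $Q\phi=\lambda\phi$, with $\max|\phi|=1$. The function $\phi$ is an invertible real-linear image of $\Phi$, so it traces a convex curve in the complex plane.

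Fix $n\ge5$. Choose $\epsilon$ so small that the five angles $2\pi j\omega_0$, $0\le j\le4$, are more than $(2n+8)\epsilon$ apart on the circle.

For each $\kappa\in\{1,-1,i,-i\}$, convexity shows that the set where ${\rm Re}(\kappa\phi)>2|\lambda|^n$ is connected. Its image under $\vartheta$ has length at most $2n\epsilon$ for large $K$. Otherwise we could choose $x$ with $\vartheta(x)+2\pi n\omega_0$ at the center of the image. By Eq. (19), the chain started at $x$ would lie in the set after $n$ steps, except with exponentially small probability. This would give

$$
|\lambda|^n\ge{\rm Re}\big[\kappa\,Q^n\phi(x)\big]\ge2|\lambda|^n-3ne^{-c(\epsilon)K},
$$

contradicting $|\lambda|\ge K^{-C}$. Hence $|\phi|\le3|\lambda|^n$ outside four arcs, each of $\vartheta$-length at most $2n\epsilon$.

Now start the chain at a point $x_0$ where $|\phi|=1$, so that $|Q^j\phi(x_0)|=|\lambda|^j$. By Eq. (19), for $0\le j\le4$ there are points $x_j$ with

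$$
|\vartheta(x_j)-\vartheta(x_0)-2\pi j\omega_0|\le4\epsilon,\qquad |\phi(x_j)|\ge|\lambda|^j/2 .
$$

No one of the four arcs contains two of these five points, so one point lies outside all of them. Therefore $|\lambda|^4/2\le3|\lambda|^n$, which means

$$
\xi\ge\frac{n-4}{\ln6}
$$

for all large $K$ in the subsequence. Since $n$ is arbitrary, $\xi\to\infty$. Together with (A), this proves (C).

By (A), the result also applies when $\Xi$ is held at an irrational value as $T$ is lowered, as was done for $\Xi=(3-\sqrt5)/2$ in Ref. [1]. The thermal correlation length has no finite zero temperature limit on either side of the pinning transition.

## VII. Conclusion

The phase of the second transfer matrix eigenvalue converges to the ground state vortex density, uniformly in the flux and at every transverse coupling. The proof uses no hyperbolicity or Diophantine assumption, so it covers the step edges and the pinning transition itself. This justifies the identification on which the phase diagram of Ref. [1] rests.

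Two inferences drawn there from finite temperature data do not survive the limit $T\to0$. Steps of high order do not disappear at strong coupling, and the correlation length of a pinned incommensurate state does not stay finite.

Several questions remain open. We have not shown that ${\cal E}$ is empty, that $\omega(f)$ is monotone, or that the rate in (A) is optimal. We have also not determined the critical coupling of the pinning transition or its exponents.

## Appendix: Estimates for the Kernels

The first bound in Eq. (5) follows from $c\,e^{|z|}(1+|z|)^{-1/2}\le I_0(z)\le e^{|z|}$ for real $z$.

Differentiating

$$
G(u)=\frac1{2\pi}\int_0^{2\pi}e^{2K\cos\eta\cos(u/2)}\,d\eta
$$

gives $|G^{(j)}|\le CK^jG$ for $j\le4$. This implies the second bound.

For the third, we use $I_0(z)=e^z(2\pi z)^{-1/2}[1+O(1/|z|)]$, valid uniformly for $|\arg z|\le\pi/4$. On a small fixed complex neighborhood of $[-b,b]$, the argument $z=2K\cos(u/2)$ lies in this sector and has $|z|\ge cK$. So $g(u)-2K\cos(u/2)+\frac12\ln K$ is analytic and uniformly bounded there. Cauchy's estimates bound its derivatives on $[-b,b]$.

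The kernel $\Theta$ obeys the same three bounds, with $u^2/2\pi$ in place of $W$ on $[-\pi,\pi]$. Indeed,

$$
\Theta(u)\,e^{Ku^2/2\pi}=\sum_ne^{-2Kn(u+\pi n)} .
$$

On $[-\pi,\pi]$ this sum lies between 1 and $C$, and its $j$th derivative is $O(K^j)$. On $[-b,b]$ its derivatives are exponentially small.

All three bounds are linear conditions on the logarithm of the kernel. They therefore hold for $G^{1-s}\Theta^s$, uniformly in $s$.
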